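\documentclass[a4paper,10pt]{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A fixed point construction of three-scale travelling pulses\\
in a vegetation-autotoxicity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Klausmeier-type model for water, biomass and autotoxicity with two small parameters $\eps$ and $\delta$ supports three kinds of travelling pulse. Carter, Doelman, Iuorio and Veerman proved this by three separate constructions, each involving two rounds of geometric singular perturbation theory. We obtain all three from one fixed point argument that does not depend on the ordering of $\eps$ and $\delta$. The two edges of the pulse are allowed different speeds, and the width of the pulse is adjusted until the speeds agree. Each existence theorem then comes down to a change of sign of a monotone function. No invariant manifold theory or exchange lemma is used, and the required separation of scales becomes explicit: $\eps\le\delta^2$ or $\delta\le\eps^2$ suffices.
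\end{abstract}

\section{Introduction}

Vegetation in drylands organises itself into patterns, which are commonly modelled by reaction-diffusion equations for water and biomass \cite{Kla}. Decomposing plants also release substances that harm their own species. This \emph{autotoxicity} can set a patch of vegetation in motion, even on flat ground \cite{Mar,IV}. Adding a carrying capacity as in \cite{BCD}, Carter, Doelman, Iuorio and Veerman \cite{CDIV} arrived at the model
\begin{align*}
 u_t &= u_{xx}+\A(1-u)-uv^2,\\
 v_t &= \eps^2v_{xx}+uv^2(1-kv)-(\B+\cH s)v,\\
 \mathcal{D}s_t &= (\B+\cH s)v-s
\end{align*}
for water $u$, biomass $v$ and toxicity $s$, with positive parameters. Put
\[
 b(s)=\B+\cH s,\qquad f(v;u,s)=uv^2(1-kv)-b(s)v,\qquad \delta=1/(c\mathcal{D}).
\]
In the coordinates $z=x-\eps ct$ and $\zeta=z/\eps$, with a prime for $\mathrm{d}/\mathrm{d}\zeta$, travelling waves satisfy
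\begin{subequations}\label{eq:tw}
\begin{align}
 u_{zz}+\eps cu_z &= uv^2-\A(1-u),\label{eq:u}\\
 v''+cv'+f(v;u,s) &= 0,\label{eq:v}\\
 s' &= \delta\,(s-b(s)v).\label{eq:s}
\end{align}
\end{subequations}
With $p=u_z$ and $q=v'$, a pulse is an orbit $(u,p,v,q,s)$ homoclinic to the bare soil state $P_0=(1,0,0,0,0)$. Two scaling regimes are studied in \cite{CDIV}:
\begin{enumerate}
 \item[(i)] $0<\eps\ll\delta\ll1$, where we put $r=\eps/\delta$;
 \item[(ii)] $0<\delta\ll\eps\ll1$, where we put $r=\delta/\eps$.
\end{enumerate}
The main result of that paper \cite[Theorems 2.3, 2.4 and 3.1]{CDIV} is that three singular orbits, two in case (i) and one in case (ii), give rise to pulses. Each proof applies Fenichel theory once for each small parameter, and follows stable and unstable manifolds in $\R^5$ by means of Melnikov theory and the exchange lemma. We know of no other proof. Later work on related models \cite{GIV,CCG,ISV} is also based on geometric singular perturbation theory.

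Our goal is a simpler proof of all three theorems. Write
\[
 \eta=\eps+\delta,\qquad \theta=\eps+\delta+r .
\]
We say that a singular orbit with speed $c_*$ \emph{persists} if, whenever $\theta$ is small enough, \eqref{eq:tw} has a pulse with speed $c=c_*+\cO(\theta)$, and these pulses converge to the singular orbit, in the Hausdorff distance on $\R^5$, as $\theta\to0$. For $\eps\le\delta^2$, respectively $\delta\le\eps^2$, this gives $c=c_*+\cO(\eps+\delta)$. That is the conclusion of \cite{CDIV}, with explicit values for the thresholds $\eps_0(\delta)$ and $\delta_0(\eps)$ appearing there. Our hypotheses say only that the singular orbit exists. In case (i) the inequalities printed in \cite{CDIV} do not ensure this, and we state the conditions on which the proofs there rely; see Remark \ref{rmk:hyp}.

The argument is as follows. If $u$ and $s$ are given and vary slowly, \eqref{eq:v} is a scalar bistable equation. It has a solution with edges at two prescribed points $0$ and $-L$, provided that each edge may choose its own speed. If $v$ is given, $u$ and $s$ are recovered from linear equations. We combine these two steps with the rule that $L$ grows when the leading edge is the faster one and shrinks when it is the slower one, and take a fixed point. The ordering of $\eps$ and $\delta$ enters only when we check that $L$ has not stopped at an end of its permitted range.

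The singular orbits are those of \cite{CDIV}, and the ingredients of the proof have a long history. The picture of a pulse as two fronts whose speeds must match is classical \cite{TK}. Lemma \ref{lem:fast} is a Lyapunov--Schmidt construction of transition layers in the tradition of \cite{Fife,HS88,HS05}, and its linear estimate is proved by a standard compactness argument, cf.\ \cite{BCC}. Updating a scalar unknown by its defect within a fixed point map is a device from combustion theory \cite{BNS}, and topological existence proofs for pulses go back at least to \cite{Car}. Closest in spirit is the work of Faye and Scheel \cite{FS}, who replace the exchange lemma by Fredholm theory for a nonlocal FitzHugh--Nagumo system. They construct slow manifolds and invert the linearisation of the whole system. Here only the scalar equation is linearised, which is why the third scale causes no extra difficulty.

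Section \ref{sec:two} contains the common construction. Cases (i) and (ii) are treated in Sections \ref{sec:i} and \ref{sec:ii}, and Section \ref{sec:disc} is a short discussion.

\section{Pulses with two speeds}\label{sec:two}

We use the Schauder--Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point \cite[Theorem 5.28]{Rud}. We also use the elementary theory of
\[
 -w''+\alpha w'+\beta w=g,\qquad \alpha,\beta,g\ \text{bounded}.
\]
If $\beta\ge\beta_0>0$, a bounded solution on an interval $J$ obeys the \emph{maximum principle}
\[
 \sup_J w\le\max\Big\{0,\ \max_{\partial J}w,\ \sup_J g/\beta_0\Big\};
\]
see \cite[Chapter 1]{PW}, and for unbounded $J$ subtract a small multiple of a slowly growing hyperbolic cosine. On $J=\R$ there is then exactly one bounded solution, and it is positive if $g\ge0$, $g\not\equiv0$. Whatever the sign of $\beta$, a bounded solution on $\R$ satisfies $\|w'\|_\infty+\|w''\|_\infty\le C(\|w\|_\infty+\|g\|_\infty)$.

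\subsection{Fast dynamics}

For $u>4kb(s)$ define
\[
 v_+=\frac{1}{2k}\Bigg(1+\sqrt{1-\frac{4kb(s)}{u}}\Bigg),\qquad
 m=\sqrt{\frac{ku}{2}}\;v_+,\qquad
 \gamma=\sqrt{\frac{ku}{2}}\,\Big(3v_+-\frac2k\Big).
\]
Since $\frac1{2k}<v_+<\frac1k$, we have $|\gamma|<m$. The roots of $f$ are $0$, $\frac1k-v_+$ and $v_+$, so
\begin{equation}\label{eq:factor}
 f(v_+w)=v_+\,w(1-w)\big(m^2(2w-1)+m\gamma\big).
\end{equation}
Let $\Sigma(t)=1/(1+e^{-t})$. For constant $(u,s)$, equation \eqref{eq:v} has the well-known solutions (cf.\ \cite{McK})
\[
 \phi_\diamond=v_+\Sigma(-m\zeta)\quad\text{with }c=\gamma,\qquad\qquad
 \phi_\dagger=v_+\Sigma(m\zeta)\quad\text{with }c=-\gamma .
\]
These are the fast jumps of \cite{CDIV}, where $\gamma$ and $-\gamma$ are called $c_\diamond$ and $c_\dagger$.

Each singular orbit below is a compact subset of $\{u>4kb(s)\}$. Fix $\rho>4k$ and $\bar s$ such that $u>\rho b(s)$ and $s<\bar s$ on it. In the rest of this section, and in all proofs, we apply a \emph{cut-off}: we replace $b(s)$ by $b(\min\{s,\bar s\})$, and we replace $u$ by $\max\{u,\rho b(s)\}$ in $f$, $v_+$, $m$ and $\gamma$. The last three functions are then bounded and Lipschitz on $[0,1]\times[0,\infty)$, with $m-|\gamma|$ and $\frac1k-v_+$ bounded away from zero. Moreover, $v_+$ is a nondecreasing function of $u/b(s)$. An orbit close to the singular one does not feel the cut-off, so it suffices to prove persistence for the modified system.

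For $M>0$, let $X$ be the set of maps $(u,s):\R\to[0,1]\times[0,M]$ whose components have Lipschitz constant at most $M\eta$. Given $(u,s)\in X$, we regard $v_+$, $m$ and $\gamma$ as functions of $\zeta$. Let $\tilde v$ be the convolution of $v_+$ with a fixed mollifier, so that $\tilde v-v_+$, $\tilde v'$ and $\tilde v''$ are $\cO(\eta)$. Our approximate pulse of width $L$ is
\[
 W(\zeta)=\tilde v(\zeta)\,\Sigma(-m_0\zeta)\,\Sigma\big(m_1(\zeta+L)\big),\qquad m_0=m(0),\quad m_1=m(-L).
\]
We write $\langle c_0,c_1\rangle$ for the function of $\zeta$ that equals $c_0$ on $[0,\infty)$, equals $c_1$ on $(-\infty,-L]$, and is affine on $[-L,0]$.

\begin{lem}\label{lem:fast}
Fix $M$ and let $\eta$ be small. To every $(u,s)\in X$ and $L\ge1/(M\eta)$ one can assign numbers $c_0,c_1$ and a solution $v$ of
\begin{equation}\label{eq:twospeed}
 v''+\langle c_0,c_1\rangle v'+f(v;u,s)=0,\qquad 0\le v\le 1/k,\qquad v(\pm\infty)=0,
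\end{equation}
such that, uniformly in $(u,s,L)$,
\begin{equation}\label{eq:speeds}
 \|v-W\|_{C^2}=\cO(\eta),\qquad c_0=\gamma(0)+\cO(\eta),\qquad c_1=-\gamma(-L)+\cO(\eta).
\end{equation}
The map $(u,s,L)\mapsto(v,c_0,c_1)$ is continuous with respect to locally uniform convergence.
\end{lem}

\begin{proof}
\emph{The residual.} Let $\bar c=\langle\gamma(0),-\gamma(-L)\rangle$, which has Lipschitz constant $\cO(\eta)$, and let $\mathcal{R}=W''+\bar cW'+f(W)$. For $\zeta\ge-L/2$, the last factor of $W$ is $1+\cO(\eta)$ in $C^2$. With $w=\Sigma(-m_0\zeta)$, identity \eqref{eq:factor} gives
\[
 \mathcal{R}=v_+\,w(1-w)\big[(m^2-m_0^2)(2w-1)+m\gamma-m_0\bar c\,\big]+\cO(\eta).
\]
The bracket is $\cO(\eta|\zeta|)$ and $w(1-w)\le e^{-m_0|\zeta|}$, so $\mathcal{R}=\cO(\eta)$. The same computation at the other edge covers $\zeta\le-L/2$.

\emph{The linearisation.} Let $Y$ be the space of $(\varphi,a_0,a_1)\in C^2_b(\R)\times\R^2$ with $\varphi(0)=\varphi(-L)=0$. We claim that
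\[
 \cL:Y\to C_b(\R),\qquad \cL(\varphi,a_0,a_1)=\varphi''+\bar c\varphi'+f_v(W)\varphi+\langle a_0,a_1\rangle W',
\]
has a uniformly bounded inverse for small $\eta$. Since $f_v(0)=-m(m-\gamma)$ and $f_v(v_+)=-m(m+\gamma)$, there are constants $R,\beta_0>0$ such that $f_v(W)\le-\beta_0$ at distance at least $R$ from the edges $0$ and $-L$. Replacing $f_v(W)$ by $\min\{f_v(W),-\beta_0\}$ is thus a compact perturbation, and it makes $\cL(\cdot,0,0):C_b^2\to C_b$ invertible. As $Y$ adds two unknowns and two constraints, $\cL$ is Fredholm of index zero. It remains to bound $\cL$ from below.

If there is no uniform bound, there are data with $\eta\to0$ and unit vectors $(\varphi,a_0,a_1)$ whose images tend to zero. Move either edge to the origin. Along a subsequence, the corresponding $a_i$ tends to some $a$, and $\varphi$ tends in $C^2_{\mathrm{loc}}$ to some $\psi\in C_b^2$ with
\[
 \psi''+c\psi'+f_v(\phi)\psi=-a\phi',\qquad\psi(0)=0.
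\]
Here $(u,s)$ is constant, $\phi$ is $\phi_\diamond$ or $\phi_\dagger$, and $c$ is its speed. Since $\phi'$ solves the homogeneous equation,
\[
 \big[e^{c\zeta}(\phi'\psi'-\phi''\psi)\big]'=-a\,e^{c\zeta}(\phi')^2 .
\]
The bracket vanishes at $\pm\infty$ because $|c|<m$. Hence $a=0$ and the bracket is identically zero. So $\psi/\phi'$ is constant, and $\psi(0)=0$ gives $\psi=0$. Thus $a_0,a_1\to0$, and $\varphi\to0$ within distance $R$ of the edges. The maximum principle on the three remaining intervals gives $\|\varphi\|_\infty\to0$. Therefore $\|\varphi\|_{C^2}\to0$, a contradiction.

\emph{The solution.} For $v=W+\varphi$, $c_0=\gamma(0)+a_0$ and $c_1=-\gamma(-L)+a_1$, the differential equation reads
\[
 (\varphi,a_0,a_1)=-\cL^{-1}\big[\mathcal{R}+\langle a_0,a_1\rangle\varphi'+f(W+\varphi)-f(W)-f_v(W)\varphi\big].
\]
The terms after $\mathcal{R}$ are at least quadratic. The right-hand side is therefore a contraction of a small closed ball in $Y$ whose radius is independent of $\eta$, and its fixed point is $\cO(\eta)$. This proves \eqref{eq:speeds}. If the data converge locally uniformly, then by Arzel\`a--Ascoli the solutions have limit points, each of which solves the limiting problem and lies in the same ball. Uniqueness in the ball gives continuity.

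Finally, \eqref{eq:speeds} gives $v\le1/k$ on $\R$ and $v>0$ on $[-L-R,R]$. On the two remaining half-lines $|v|$ is small if $R$ is large, so $f(v)=-\beta v$ with $\beta\ge\B/2$. By the maximum principle, $v$ lies there between $0$ and a slowly decaying exponential.
\end{proof}

\subsection{Slow dynamics}\label{ssec:slow}

\begin{prop}\label{prop:fix}
Fix $\lambda>0$. There is an $M$ such that, for small $\eta$ and any $\lambda/\eta\le L_-<L_+$, one can find $(u,s)\in X$ and $L\in[L_-,L_+]$ with the following properties. With $(v,c_0,c_1)$ as in Lemma \ref{lem:fast}, equations \eqref{eq:u} and \eqref{eq:s} hold for $c=c_0$, and
\begin{equation}\label{eq:alt}
 c_0>c_1\ \Longrightarrow\ L=L_+,\qquad\qquad c_0<c_1\ \Longrightarrow\ L=L_- .
\end{equation}
If $c_0=c_1$, then $(u,v,s)$ is a pulse.
\end{prop}

\begin{proof}
The set $X\times[L_-,L_+]$ is convex, and compact for locally uniform convergence. Map $(u,s,L)$ to $(\hat u,\hat s,\hat L)$, where $\hat u$ is bounded,
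\[
 -\hat u_{zz}-\eps c_0\hat u_z+(\A+v^2)\hat u=\A,\qquad
 \hat s(\zeta)=\delta\int_\zeta^\infty e^{\delta(\zeta-t)}\,b(s(t))\,v(t)\,\mathrm{d}t,
\]
and $\hat L$ is the point of $[L_-,L_+]$ nearest to $L+c_0-c_1$. Then $0\le\hat u\le1$ and $\hat s\ge0$. Since $0\le v\le1/k$ and $|\eps c_0|\le1$, the functions $\hat u_z$, $\hat s$ and $\hat s'/\delta$ are bounded by a constant independent of $M$. Take $M$ larger than this constant and than $1/\lambda$. The map then sends the set into itself. It is continuous by Lemma \ref{lem:fast}, uniqueness of $\hat u$ and dominated convergence. A fixed point satisfies \eqref{eq:u}, \eqref{eq:s} and \eqref{eq:alt}.

If $c_0=c_1$, then \eqref{eq:v} holds too. The orbit tends to $P_0$ at both ends, because $1-u$, $v$ and $s$ are bounded solutions of hyperbolic linear equations with constant coefficients and forcing $\cO(v)$.
\end{proof}

From now on $(u,v,s,L)$ is such a fixed point, and $\ell=\eps L$. Let $\mu=\inf m$ and
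\[
 E=\eta+e^{-\mu|\zeta|}+e^{-\mu|\zeta+L|}.
\]
The two exponentials have integral $\cO(\eta)$ with respect to both $\mathrm{d}z$ and $\delta\,\mathrm{d}\zeta$. By \eqref{eq:speeds} we have $v=\one v_++\cO(E)$, where $\one$ is the indicator function of $-L\le\zeta\le0$. Hence
\begin{equation}\label{eq:outer}
 u_{zz}=\one\,uv_+^2-\A(1-u)+\cO(E),\qquad s'=\delta\big(s-\one\,b(s)v_++\cO(E)\big).
\end{equation}
Integrating the second equation backwards gives
\begin{equation}\label{eq:tails}
 s=\cO(\eta)\quad(\zeta\ge0),\qquad\qquad s=s(-L)\,e^{\delta(\zeta+L)}+\cO(\eta)\quad(\zeta\le-L).
\end{equation}
The first equation will be handled by comparison.

\begin{lem}\label{lem:water}
Let $I$ be an interval, possibly empty, and let $h$ be nondecreasing on $[0,1]$, with $h(0)=0$ and Lipschitz constant $K$. Then
\[
 U_{zz}=\one_I\,h(U)-\A(1-U)
\]
has exactly one $C^1$ solution $U:\R\to[0,1]$, and $U>0$. If $u:\R\to[0,1]$ solves the same equation with a bounded term $g(z)$ added on the right, then
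\[
 |u-U|(z)+|u_z-U_z|(z)\le C(\A,K)\int_\R e^{-\sqrt{\A}\,|z-t|/2}\,|g(t)|\,\mathrm{d}t .
\]
If moreover $g\ge0$ and $g\not\equiv0$, then $u<U$.
\end{lem}

\begin{proof}
The map $U\mapsto(\A+K-\partial_z^2)^{-1}(\A+KU-\one_Ih(U))$ is a contraction on the continuous functions $\R\to[0,1]$, and its values are positive. The difference $w=U-u$ satisfies $-w_{zz}+(\A+\beta)w=g$ with $0\le\beta\le K$. The maximum principle gives the last claim, and also $|w|\le G*|g|$, where $G(z)=e^{-\sqrt{\A}|z|}/(2\sqrt{\A})$. Differentiating $w=G*(g-\beta w)$ gives the bound on $w_z$.
\end{proof}

To identify the limit of the pulses we need only follow $(u,p,s)$. Indeed, these variables have derivatives $u',p'=\cO(\eps)$ and $s'=\cO(\delta)$. So by \eqref{eq:speeds}, within distance $\eta^{-1/2}$ of $\zeta=-L$ and $\zeta=0$ the orbit traces the jumps $\phi_\dagger$ and $\phi_\diamond$ up to $o(1)$, while elsewhere $(v,q)=(\one v_+,0)+o(1)$. It is therefore enough to show that the three \emph{slow arcs}, traced by $(u,p,s)$ on $(-\infty,-L]$, $[-L,0]$ and $[0,\infty)$, converge with their endpoints to those of the singular orbit.

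\section{Case (i): $\eps\ll\delta$}\label{sec:i}

\subsection{Singular profiles}

In this case both jumps occur at the same water level $u_*$. Suppose that $x:=3\sqrt{1-4k\B/u_*}$ lies in $(1,2)$, and put $s_*=u_*(x-1)/(9\cH k)$. Then $b(s_*)=u_*(5-x)(1+x)/(36k)$, and so
\[
 v_+(u_*,0)=\frac{3+x}{6k},\qquad v_+(u_*,s_*)=\frac{5-x}{6k},\qquad c_*:=\gamma(u_*,0)=-\gamma(u_*,s_*)>0 .
\]
Thus $\phi_\diamond$ at $s=0$ and $\phi_\dagger$ at $s=s_*$ have the same speed. Furthermore,
\begin{equation}\label{eq:kappa}
 \frac{s_*}{b(s_*)\,v_+(u_*,s_*)}=\frac{k}{\cH}\,\kappa(x),\qquad \kappa(x):=\frac{24(x-1)}{(5-x)^2(1+x)},
\end{equation}
and $\kappa$ increases from $0$ to $\frac89$ on $[1,2]$.

\subsubsection{Without superslow plateau}
Take $u_*=1$, so that $1<x<2$ means $\frac59<4k\B<\frac89$. The singular orbit lies in $(u,p)=(1,0)$. It climbs from $s=0$ to $s_*$ on $v=0$, jumps along $\phi_\dagger$, descends to $s=0$ on $v=v_+$, and returns to $P_0$ along $\phi_\diamond$. The descent is free of equilibria when $s<b(s)v_+(1,s)$ on $[0,s_*]$. Since $s/b(s)$ increases and $v_+(1,s)$ decreases, this is equivalent to $\cH>k\kappa(x)$.

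\subsubsection{With superslow plateau}
Let $\cH<\frac89k$, let $x\in(1,2)$ solve $k\kappa(x)=\cH$, and suppose that $u_*=4k\B/(1-x^2/9)$ is less than $1$. In the notation of \cite{CDIV}, $x=3U_*$ and this inequality is $U_*<\sqrt{1-4k\B}$. Let $s_2(u)$ be the solution of $s=b(s)v_+(u,s)$ and let $v_2(u)=v_+(u,s_2(u))$. By \eqref{eq:kappa}, $s_2(u_*)=s_*$. The \emph{plateau segment} $\ell_2(u_*)$ is an orbit of
\[
 u_z=p,\qquad p_z=u\,v_2(u)^2-\A(1-u)
\]
from $(u_*,-p_*)$ to $(u_*,p_*)$, where $p_*=\sqrt{\A}(1-u_*)$. We denote its length in $z$ by $\ell_*$.

The singular orbit leaves $P_0$ along $p=-\sqrt{\A}(1-u)$ until $u=u_*$, climbs to $s=s_*$, and jumps along $\phi_\dagger$. It follows the plateau segment with $(v,s)=(v_2(u),s_2(u))$, descends to $s=0$ on $v=v_+$, jumps along $\phi_\diamond$, and returns to $P_0$ along $p=\sqrt{\A}(1-u)$.

\subsection{Existence theorems}

\begin{thm}[{cf.\ \cite[Theorem 2.3]{CDIV}}]\label{thm:a}
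Suppose that $\frac59<4k\B<\frac89$ and $\cH>k\kappa\big(3\sqrt{1-4k\B}\big)$. Then the singular orbit without plateau persists in case (i), with $c_*=\gamma(1,0)$.
\end{thm}

\begin{proof}
Put $\bar v(\sigma)=v_+(1,\sigma)$ and $\Gamma(\sigma)=\gamma(1,\sigma)$, and let $S(y)$ solve
\begin{equation}\label{eq:S}
 S_y=b(S)\bar v(S)-S,\qquad S(0)=0 .
\end{equation}
The right-hand side is positive on $[0,s_*]$, so $S$ increases through $s_*$ at some $y_*>0$. Fix $y_-<y_*<y_+$ close to $y_*$, and apply Proposition \ref{prop:fix} with $L_\pm=y_\pm/\delta$. Then $\ell=\cO(r)$, so \eqref{eq:outer} and Lemma \ref{lem:water} with $I=\emptyset$ give $(u,p)=(1,0)+\cO(\theta)$ on $\R$. With \eqref{eq:speeds} and \eqref{eq:tails} this yields
\begin{equation}\label{eq:three}
 \delta\int_{-L}^0|v-\bar v(s)|\,\mathrm{d}\zeta=\cO(\theta),\qquad c_0=\Gamma(0)+\cO(\theta),\qquad c_1=-\Gamma(s(-L))+\cO(\theta).
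\end{equation}
By \eqref{eq:s} and Gronwall's inequality, $s(\zeta)=S(-\delta\zeta)+\cO(\theta)$ on $[-L,0]$. Hence
\begin{equation}\label{eq:gapa}
 c_0-c_1=\Gamma(0)+\Gamma(S(\delta L))+\cO(\theta).
\end{equation}
Now $\Gamma(0)+\Gamma(s_*)=0$, and $\Gamma$ is strictly decreasing near $s_*$. For small $\theta$, therefore, $c_0-c_1$ is positive if $L=L_-$ and negative if $L=L_+$. By \eqref{eq:alt}, $c_0=c_1$, and we have a pulse with speed $c_*+\cO(\theta)$. By \eqref{eq:gapa}, $\delta L\to y_*$ as $\theta\to0$. The formulas for $(u,p)$ and $s$, together with \eqref{eq:tails}, now show that the slow arcs converge.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 2.4]{CDIV}}]\label{thm:b}
Suppose that $\cH<\frac89k$, that $u_*<1$, and that the segment $\ell_2(u_*)$ exists. Then the singular orbit with plateau persists in case (i), with $c_*=\gamma(u_*,0)$.
\end{thm}

\begin{proof}
With the cut-off, the slope of $s/b(s)$ lies between two positive constants, while $v_+$ is nonincreasing in $s$ and nondecreasing in $u$. Hence $s_2$ and $v_2=s_2/b(s_2)$ are defined, positive, Lipschitz and nondecreasing on all of $[0,1]$, and for some constant $\nu>0$,
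\begin{equation}\label{eq:relax}
 s-b(s)v_+(u,s)=\alpha(u,s)\,(s-s_2(u)),\qquad \alpha\ge\nu .
\end{equation}
Let $U_\ell$ be given by Lemma \ref{lem:water} for $I=[-\ell,0]$ and $h(u)=uv_2(u)^2$. By uniqueness it is symmetric, so $U_\ell(-\ell)=U_\ell(0)=:\omega(\ell)$. Enlarging $I$ adds a term $g\ge0$, so by the same lemma $(U_\ell,\partial_zU_\ell)$ is Lipschitz in $\ell$ and $\omega$ is strictly decreasing. Uniqueness also shows that $U_{\ell_*}$ is the $u$-profile of the singular orbit, so $\omega(\ell_*)=u_*$. Fix $\ell_-<\ell_*<\ell_+$ close to $\ell_*$, and apply Proposition \ref{prop:fix} with $L_\pm=\ell_\pm/\eps$.

By \eqref{eq:outer} and \eqref{eq:relax}, the function $w=s-s_2(u)$ satisfies $w'=\delta\alpha w+\cO(\delta E+\eps)$ on $[-L,0]$, and $w(0)<0$ by \eqref{eq:tails}. Integrating backwards,
\begin{equation}\label{eq:slave}
 -Ce^{-\nu\delta|\zeta|}-C\theta\le s-s_2(u)\le C\theta\qquad\text{on }[-L,0].
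\end{equation}
The exponential equals $e^{-\nu|z|/r}$ and has $z$-integral $\cO(r)$. So \eqref{eq:outer} and Lemma \ref{lem:water} give $(u,p)=(U_\ell,\partial_zU_\ell)+\cO(\theta)$ on $\R$. Consequently $c_0=\gamma(\omega(\ell),0)+\cO(\theta)$ and
\begin{equation}\label{eq:gapb}
 c_0-c_1=F(\omega(\ell))+\cO\big(\theta+e^{-\nu\ell/r}\big),\qquad F(u):=\sqrt{\frac{ku}2}\,\Big(3v_+(u,0)+3v_2(u)-\frac4k\Big).
\end{equation}
The error is $\cO(\theta)$, since $\ell\ge\ell_-$. The last factor of $F$ vanishes at $u_*$. Near $u_*$ its slope has a positive lower bound, because $\partial_uv_+(u_*,0)>0$ and $v_2$ is nondecreasing. Thus $c_0-c_1$ is positive if $L=L_-$ and negative if $L=L_+$, and \eqref{eq:alt} gives $c_0=c_1$. It follows that $\omega(\ell)=u_*+\cO(\theta)$, whence $c_0=c_*+\cO(\theta)$ and $\ell\to\ell_*$.

Consider the two $\zeta$-intervals of length $(\eps\delta)^{-1/2}$ immediately to the left of the edges. On each of them $(u,p)$ changes by $\cO(\sqrt r)$, while by \eqref{eq:tails} and \eqref{eq:slave} $s$ sweeps out $[0,s_*]$ up to $o(1)$. Outside them, $s=\one s_2(u)+o(1)$. So the slow arcs converge.
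\end{proof}

\begin{rmk}\label{rmk:hyp}
The proof of \cite[Theorem 2.3]{CDIV} uses that the descent is free of equilibria, which is our condition $\cH>k\kappa(x)$. The statement there asks instead for one of three inequalities, the first of which is $\cH<2k$. This appears to be a misprint. It admits $k=1$, $\B=\frac3{16}$, $\cH=\frac1{10}$, for which $\cH<k\kappa(x)=\frac{96}{245}$. Whenever $\cH<k\kappa(x)$, we have $s'>0$ near the upper part of the segment that should be descended, so no orbit can follow the concatenation.

The conclusion of \cite[Theorem 2.4]{CDIV} refers to the segment $\ell_2(u_*)$ on the branch $v=v_+$, and so presupposes that it exists. We list this as a hypothesis because it restricts $\A$: if $\A(1-u_*)\ge1/k^2$, then $p_z<0$ for $u\le u_*$ and there is no such segment.
\end{rmk}

\begin{rmk}\label{rmk:border}
The borderline $\cH=k\kappa(x)$ of Theorem \ref{thm:a}, where the descent starts at an equilibrium, is not covered by the proof in \cite{CDIV}. It can be included here, with the error $\cO(\theta+\sqrt r)$ in the speed, which is $\cO(\delta)$ for $\eps\le\delta^3$. Take $L_-=1/\delta$ and $L_+=\ell_+/\eps$, with $\ell_+$ small and fixed. Since $S(1)<s_*$, \eqref{eq:gapa} is positive at $L_-$. Since $F(1)=0$, \eqref{eq:gapb} is negative at $L_+$. Hence $c_0=c_1$. Estimates \eqref{eq:slave} and \eqref{eq:gapb} hold on the whole range of $L$, so $1-\omega(\ell)$ is $\cO(\theta+e^{-\nu\ell/r})$. It is also $\cO(\ell)$, and therefore $\cO(\theta+\sqrt r)$. This gives the speed, and $\ell\to0$, so $(u,p)\to(1,0)$ uniformly. Finally $s\le s_*+o(1)$ by \eqref{eq:slave}, and $c_0=c_1$ forces $s(-L)\to s_*$. So the slow arcs converge.
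\end{rmk}

\section{Case (ii): $\delta\ll\eps$}\label{sec:ii}

\subsection{Singular profile}

Let $s_*>0$, called $s_0$ in \cite{CDIV}, satisfy
\begin{equation}\label{eq:h1}
 k\A\big(1-4kb(s_*)\big)>b(s_*).
\end{equation}
For $0\le\sigma\le s_*$, the right-hand side of $u_{zz}=uv_+(u,\sigma)^2-\A(1-u)$ is increasing in $u$, negative at $u=4kb(\sigma)$ and positive at $u=1$. Its zero $u_1(\sigma)$ is a saddle. Along the unstable branch in $u>u_1(\sigma)$, $p$ increases with $u$, so this branch meets the line $p=\sqrt{\A}(1-u)$ exactly once, at $u=u_*(\sigma)$, say. The branch and the line form a connection from $(u_1(\sigma),0)$ to $(1,0)$. The matching conditions of \cite{CDIV} state that
\begin{equation}\label{eq:h2}
 c_*:=\gamma(u_*(0),0)=-\gamma(u_*(s_*),s_*)>0,
\end{equation}
and the last hypothesis of \cite[Theorem 3.1]{CDIV} implies that
\begin{equation}\label{eq:h3}
 s_*<b(s_*)\,v_+(u_1(s_*),s_*).
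\end{equation}
The singular orbit climbs from $P_0$ to $s=s_*$ with $(u,p,v)=(1,0,0)$. It follows the mirror image of the connection for $\sigma=s_*$, jumping along $\phi_\dagger$ at $u_*(s_*)$. It then descends to $s=0$ with $(u,p,v)=(u_1(s),0,v_+)$. It returns to $P_0$ along the connection for $\sigma=0$, jumping along $\phi_\diamond$ at $u_*(0)$.

\subsection{Existence theorem}

\begin{thm}[{cf.\ \cite[Theorem 3.1]{CDIV}}]\label{thm:c}
Suppose that \eqref{eq:h1}--\eqref{eq:h3} hold. Then this singular orbit persists in case (ii), with $c_*=\gamma(u_*(0),0)$.
\end{thm}

\begin{proof}
We follow the proof of Theorem \ref{thm:a}, with new functions $\bar v$ and $\Gamma$. With the cut-off, $u_1(\sigma)$ is defined, Lipschitz and nondecreasing for all $\sigma\ge0$. Hence
\[
 \bar v(\sigma):=v_+(u_1(\sigma),\sigma)=\sqrt{\A\,(1/u_1(\sigma)-1)}
\]
is nonincreasing, and by \eqref{eq:h3} the right-hand side of \eqref{eq:S} is positive on $[0,s_*]$.

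Let $U_\sigma$ be given by Lemma \ref{lem:water} for $I=(-\infty,0]$ and $h(u)=uv_+(u,\sigma)^2$. For $\sigma=0$ and $\sigma=s_*$ it is the connection described above, by uniqueness. The lemma shows that $(U_\sigma,\partial_zU_\sigma)$ is Lipschitz in $\sigma$. Applied to the constant functions $u_1(\sigma)$ and $1$, it also shows that this pair tends to $(u_1(\sigma),0)$ as $z\to-\infty$ and to $(1,0)$ as $z\to\infty$, exponentially and uniformly in $\sigma$. Put $\Gamma(\sigma)=\gamma(U_\sigma(0),\sigma)$, so that $\Gamma(0)=-\Gamma(s_*)=c_*$.

We check that $\Gamma$ is strictly decreasing near $s_*$. Write $v_+(u,\sigma)=V(u/b(\sigma))$, with $V$ nondecreasing. Then $T=U_\sigma/b(\sigma)$ solves
\[
 -T_{zz}+\A T+\one_I\,T\,V(T)^2=\A/b(\sigma).
\]
The parameter $\sigma$ appears only on the right, so by the maximum principle $T$ is nonincreasing in $\sigma$. Near $s_*$,
\[
 \Gamma(\sigma)=\sqrt{\frac{b(\sigma)}{8k}}\,\Big(3\sqrt{T(0)-4k}-\sqrt{T(0)}\Big).
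\]
The second factor is an increasing function of $T(0)$, hence nonincreasing in $\sigma$, and it is negative by \eqref{eq:h2}. The first factor is positive and strictly increasing. So $\Gamma$ is strictly decreasing.

Now choose $y_\pm$ as in the proof of Theorem \ref{thm:a}, and apply Proposition \ref{prop:fix} with $L_\pm=y_\pm/\delta$. Then $s_z=\cO(r)$ and $1/\ell=\cO(r)$. Fix $z_0\ge-\ell/2$ and let $\sigma$ be the value of $s$ there. By \eqref{eq:outer}, $u$ solves the equation for $U_\sigma$ with an error
\[
 g=\cO\big(E+r|z-z_0|+\one_{z<-\ell}\big)=\cO\big(E+r|z-z_0|\big).
\]
So Lemma \ref{lem:water} gives $(u,p)=(U_\sigma,\partial_zU_\sigma)+\cO(\theta)$ at $z_0$. For $z_0\le-\ell/2$ we use the reflection $z\mapsto-\ell-z$. Altogether, with $d=\max\{z,-\ell-z\}$,
\begin{equation}\label{eq:frozen}
 (u,p)=\big(U_\sigma(d),\,\pm\partial_zU_\sigma(d)\big)\big|_{\sigma=s}+\cO(\theta)\qquad\text{for }\pm(z+\ell/2)\ge0 .
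\end{equation}
Between the edges, it follows that $u=u_1(s)+\cO(\theta+e^{-\sqrt{\A}|d|/2})$. The exponential has integral $\cO(r)$ with respect to $\delta\,\mathrm{d}\zeta$, so all three estimates in \eqref{eq:three} hold. The argument following \eqref{eq:three} now gives a pulse with speed $c_*+\cO(\theta)$, with $s(\zeta)=S(-\delta\zeta)+\cO(\theta)$ on $[-L,0]$ and $\delta L\to y_*$.

On the two intervals where $|d|\le r^{-1/2}$, $s$ changes by $\cO(\sqrt r)$, so it tends to $s_*$ on the left one and to $0$ on the right one. By \eqref{eq:frozen}, $(u,p)$ traces the two connections there up to $o(1)$. Elsewhere, $(u,p)=(u_1(s),0)+o(1)$ between the edges and $(u,p)=(1,0)+o(1)$ outside them. Together with \eqref{eq:tails}, this shows that the slow arcs converge.
\end{proof}

\section{Discussion}\label{sec:disc}

The three pulses of \cite{CDIV} have different geometries in phase space, but they are fixed points of the same map. They differ in the range of widths in which the fixed point is sought: $L\sim1/\delta$ in Theorems \ref{thm:a} and \ref{thm:c}, and $L\sim1/\eps$ in Theorem \ref{thm:b}. In each case a pulse that is too narrow has a faster leading edge, and one that is too wide has a faster trailing edge. Only these two signs are needed, so we never estimate how the solution varies with $L$ or $c$. Such estimates are what transversality and the exchange lemma provide in the geometric approach.

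For the same reason, the argument gives neither local uniqueness nor stability of the pulses; neither is asserted in the theorems of \cite{CDIV}. Section \ref{sec:two} applies unchanged when $\eps\sim\delta$. There it reduces existence to the corresponding two signs for the coupled equations \eqref{eq:outer}, which we have not examined.

\end{document}
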